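\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\Cox{\hfill$\Box$\medskip}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\EE{\mathcal E}
\def\PP{\mathcal P}
\def\s{\sigma}
\def\L{\Lambda}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\f{\varphi}

\begin{document}
\title{Shocks and the sharp time for the loss of Gibbsianness\\
in continuous-spin lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A low-temperature Gibbs measure on $\Z^d$, with spins in a compact Riemannian
manifold, is evolved by independent Brownian motions. We locate the loss of the
Gibbs property at time $(\tau_*+o(1))/\beta$, where $\tau_*$ is the first shock
time of a Hamilton--Jacobi equation whose initial datum is the Hamiltonian.

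Gibbsianness before this time holds for every smooth finite-range interaction.
Its failure afterwards is proved in every dimension $d\ge2$, on every manifold,
for generic nearest-neighbour interactions. Neither a spin symmetry nor a phase
transition of the initial model is needed. For ferromagnetic rotators on the
sphere $S^{q-1}$ we prove the same transition, with $\tau_*=1/(4d)$ for all
$q\ge2$. This includes the classical Heisenberg model.
\end{abstract}

\section{Introduction}

A local transformation of a Gibbs measure can produce a measure which has no
Hamiltonian. The cause is a hidden phase transition: the original spins,
conditioned on a suitable configuration of the transformed ones, develop
long-range order \cite{EFS}. The problem is to decide when this happens. To prove
that the Gibbs property is kept one must control all conditionings. To prove that
it is lost one must find a single bad one. The two tasks have usually been
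handled by unrelated methods, and on the lattice their conclusions rarely meet.

Stochastic time-evolution is the standard test. Van Enter, Fern\'andez, den
Hollander and Redig \cite{EFHR} proved that a low-temperature Ising measure under
fast heating is Gibbs at short times and non-Gibbs at later times. They explained
this as a change in the most probable history of an improbable configuration. In
\cite{EFHR2} this became a programme: loss of Gibbsianness should be the same as
non-uniqueness of optimal histories. Such equivalences, and sharp transition
times, are known for mean-field and Kac models \cite{KL,FHM,HRZ}. Kraaij, Redig
and van Zuijlen \cite{KRZ} express the mean-field transition as the appearance of
a singularity in a Hamilton--Jacobi equation. For recent work on trees see
\cite{BKS}.

For continuous spins on the lattice the positive results are general. Short-time
Gibbsianness was obtained by cluster expansion in \cite{DR,ER1}. K\"ulske and
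Opoku \cite{KO}, whose paper is our starting point, proved it for general
two-layer systems by applying Dobrushin's criterion to the conditioned first
layer. They also bounded the dependence of the transformed conditional
probabilities on the conditioning, which they call the goodness of Gibbsianness.
For rotators on $S^{q-1}$ their explicit time interval is exponentially short in
the inverse temperature $\beta$. The negative results concern particular models:
a special double-well potential \cite{KR}, and planar rotors, where van Enter and
Ruszel \cite{ER1,ER2} used reflection positivity to exhibit a hidden spin-flop
transition. The review \cite{EKOR} notes that this proof breaks down for spins
with more components, and describes the mechanism of the loss as very
model-dependent.

The present paper shows that at low temperature there is one mechanism, and that
it determines the transition time. If the spins perform independent Brownian
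motions for a time $t=\tau/\beta$, the most probable initial configurations
$\s$, given the final configuration $\eta$, minimize
\[
\tau H(\s)+\tfrac12\sum_i\rho^2(\s_i,\eta_i),
\]
where $\rho$ is the Riemannian distance. Let $\tau_*$ be the first $\tau$ at which
such a problem can have two solutions. We prove that the evolved measure is Gibbs
for $\tau<\tau_*$ and large $\beta$ (Theorem \ref{gibbs}). For generic
nearest-neighbour interactions it is non-Gibbs for every $\tau>\tau_*$ and large
$\beta$ (Theorem \ref{generic}). Rotator models are not generic. We treat them
separately, with the same conclusion and an explicit threshold (Theorem
\ref{rotator}). For a class of antiferromagnets the Gibbs property is moreover
never recovered (Theorem \ref{norec}).

Before the shock, mere uniqueness of minimizers improves itself to a quadratic
bound which is uniform in the volume. This lets us verify a block criterion of
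Dobrushin--Shlosman type \cite{DS}. After the shock, two optimal histories in a
finite region are not yet a phase transition, since they occur for independent
spins too. We show by transversality that some conditioning has competing
histories which differ on all faces of a cube. Reflecting this cube produces
competing phases. Chessboard estimates and a forbidden-gap argument in the manner
of Koteck\'y and Shlosman \cite{KS} then show that the conditional free energy is
not continuously differentiable, and we prove that this excludes the Gibbs
property. No bad configuration has to be guessed.

Section 2 contains the results. Section 3 treats the shock time and proves
Theorem \ref{gibbs}. Section 4 gives a criterion for the loss of Gibbsianness and
proves Theorem \ref{norec}. Theorems \ref{generic} and \ref{rotator} are proved in
Sections 5 and 6.

\section{Main Results}

\subsection{Time-evolved measures and the shock time}

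The single-spin space is a smooth, compact, connected Riemannian manifold $M$
without boundary, of dimension $m\ge1$, with distance $\rho$ and volume measure
$\alpha$. Put $\Omega=M^{\Z^d}$. Let $\Phi=(\Phi_A)$ be a translation-invariant
interaction of finite range $r$ with all $\Phi_A$ smooth. We write
$H_\L=\sum_{A\cap\L\ne\emptyset}\Phi_A$, and $\nabla_iH$ for the gradient of
$H_{\{i\}}$ in $\s_i$. Lattice distances are taken in the maximum norm.

Let $\mu$ be a Gibbs measure for $\beta\Phi$ with a priori measure $\alpha$, and
let $k_t$ be the heat kernel of $\frac12\Delta$. The time-evolved measure is
\[
\mu_t(d\eta)=\int\mu(d\s)\prod_ik_t(\s_i,\eta_i)\,\alpha(d\eta_i).
\]
We call $\mu$ periodic if it is invariant under a subgroup of $\Z^d$ of finite
index.

\begin{defn}
The measure $\mu_t$ is {\bf Gibbs} if its finite-volume conditional distributions
have versions $\g'_\L(d\eta_\L|\eta_{\L^c})$ whose densities are positive and
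continuous on $\Omega$. It is {\bf quasilocal} if, for every site $i$ and every
$g\in C(M)$, the conditional expectation $\mu_t(g(\eta_i)|\eta_{i^c})$ has a
version which is a uniform limit of bounded measurable local functions.
\end{defn}

Gibbs implies quasilocal. So does being a Gibbs measure for any uniformly
convergent potential \cite{Geo}. We prove the stronger property before the
transition and disprove the weaker one after it.

For finite $\L$ and $\tau\ge0$ put
\begin{equation}\label{E}
E^\tau_\L(\s;\eta)=\tau H_\L(\s)+\frac12\sum_{i\in\L}\rho^2(\s_i,\eta_i).
\end{equation}

\begin{defn}
The {\bf shock time} $\tau_*$ is the supremum of those $\tau$ for which
$\s_\L\mapsto E^\tau_\L(\s_\L\omega_{\L^c};\eta)$ has a unique minimizer for all
finite $\L$ and all $\omega,\eta\in\Omega$.
\end{defn}

The function $u(\tau,\eta)=\tau^{-1}\min_{\s_\L}E^\tau_\L$ is the Hopf--Lax
solution of $\partial_\tau u+\frac12|\nabla u|^2=0$ with initial datum $H_\L$, and
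the points with several minimizers are its shocks. The number $\tau_*$ does not
involve the temperature. We show in Proposition \ref{shock} that $\tau_*>0$, and
that $\tau_*<\infty$ unless $\nabla_0H\equiv0$.

\subsection{Goodness of Gibbsianness up to the shock time}

\begin{thm}\label{gibbs}
For every $\tau_1<\tau_*$ there are $t_0,\kappa>0$ such that the following holds
whenever $0<t\le t_0$ and $0\le\beta t\le\tau_1$.
\begin{enumerate}
\item For every initial Gibbs measure $\mu$, the measure $\mu_t$ is Gibbs, for a
specification $\g'$ which does not depend on $\mu$.
\item There is $C_t<\infty$ such that, if $\eta=\bar\eta$ on $[-R,R]^d$, then in
total variation
\[
\big\|\g'_0(\cdot|\eta_{0^c})-\g'_0(\cdot|\bar\eta_{0^c})\big\|\le C_t\,e^{-\kappa R}.
\]
\end{enumerate}
\end{thm}

In particular, for large $\beta$ the measure is Gibbs on the whole interval
$0<t\le\tau_1/\beta$, with a decay rate independent of $\beta$ and $t$.

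\subsection{Loss of Gibbsianness beyond the shock time}

From now on $d\ge2$. Let $\PP$ be the Fr\'echet space of smooth symmetric
functions $\f:M\times M\to\R$. Fix a smooth function $U$ on $M^{\{0,1\}^d}$ which
is invariant under the $d$ coordinate reflections of the unit cube. We consider
\begin{equation}\label{H}
H(\s)=\sum_{\langle ij\rangle}\f(\s_i,\s_j)+\sum_CU(\s_C),
\end{equation}
with sums over nearest-neighbour bonds and unit cubes. The main case is $U=0$.
External fields and single-site potentials can be included in $\f$. The term $U$
allows for direction-dependent couplings and for diagonal or plaquette terms.

\begin{thm}\label{generic}
For every $d\ge2$, $M$ and $U$ there is a residual, hence dense, set of
$\f\in\PP$ for which $\tau_*<\infty$ and the following holds. For every compact
$I\subset(\tau_*,\infty)$ there is $\beta_0$ such that $\mu_t$ is not quasilocal
whenever $\beta\ge\beta_0$, $\beta t\in I$ and $\mu$ is a periodic Gibbs measure
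for $\beta H$.
\end{thm}

Theorems \ref{gibbs} and \ref{generic} together give, for these interactions and
periodic initial measures,
\begin{equation}\label{sharp}
\lim_{\beta\to\infty}\ \beta\cdot\inf\{t>0:\ \mu_t\text{ is not Gibbs}\}=\tau_*.
\end{equation}
Some interactions must be excluded. If $U=0$ and $\f(p,p')=V(p)+V(p')$ with $V$
non-constant, then $\tau_*<\infty$, but $\mu_t$ is a product measure.

Theorem \ref{generic} concerns times of order $1/\beta$. At much later times the
Gibbs property can return, as it does for planar rotors in a field \cite{ER2}. The
next result gives a class where it does not.

\begin{thm}\label{norec}
Let $U=0$. Suppose that $\f$ has exactly two minimizers, $(p,p')$ and $(p',p)$
with $p\ne p'$. Suppose also that some eigenfunction for the smallest positive
eigenvalue of $-\Delta$ takes different values at $p$ and $p'$. Then there are
$\tau_2,\beta_0$ such that $\mu_t$ is not quasilocal for all $\beta\ge\beta_0$, all
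$t\ge\tau_2/\beta$ and all periodic $\mu$.
\end{thm}

On spheres the eigenfunction condition is automatic. If $\f$ is as in both
Theorem \ref{generic} and Theorem \ref{norec}, the whole time axis is decided up
to a small window. For each $\eps>0$ and large $\beta$, the measure is Gibbs for
all $t\le(\tau_*-\eps)/\beta$ and non-Gibbs for all $t\ge(\tau_*+\eps)/\beta$.

\subsection{The transition time for rotator models}

Let $M=S^{q-1}\subset\R^q$ and
\begin{equation}\label{rot}
H(\s)=-\sum_{\langle ij\rangle}\s_i\cdot\s_j .
\end{equation}

\begin{thm}\label{rotator}
For all $q\ge2$ and $d\ge2$ the model (\ref{rot}) has $\tau_*=1/(4d)$, and the
conclusion of Theorem \ref{generic} holds for it. Thus, for periodic $\mu$, the
Gibbs property is first lost at time
\[
t=\frac{1+o(1)}{4d\beta}\qquad(\beta\to\infty).
\]
\end{thm}

With the generator $\Delta$ of \cite{KO} this time is halved. For $d=2$ and
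$q\ge3$ the initial model has exponentially decaying spin correlations at every
temperature, according to the recent preprints \cite{OAI,DHY}. Its evolution
nevertheless leaves the Gibbs class after a time which tends to zero with the
temperature. We do not use these preprints.

Our results do not decide what happens in a window of width $o(1/\beta)$ around
$\tau_*/\beta$. The proofs of non-Gibbsianness use the lattice reflections of
(\ref{H}) and the independence of the dynamics.

\section{On the shock time and the proof of Theorem \ref{gibbs}}

We use the following standard facts. The function $\rho^2$ is smooth off the cut
locus $\mathrm{Cut}\subset M\times M$. A vector $w\in T_yM$ is called minimizing
if $\rho(y,\exp_yw)=|w|$.
\begin{itemize}
\item[(D1)] If $(p,y)\in\mathrm{Cut}$, then no $C^2$ function touches
$\rho^2(\cdot,y)$ from below at $p$ \cite[Proposition 2.5]{CMS}.
\item[(D2)] The squared distance is uniformly semiconcave \cite{CMS,Vil}: there
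is $K_M$ such that $\rho^2(\exp_yw,\exp_y\xi)\le|w|^2-2\langle
w,\xi\rangle+K_M|\xi|^2$ for all minimizing $w$ and all $\xi\in T_yM$.
\item[(K1)] As $t\to0$, $t\log k_t\to-\rho^2/2$ uniformly on $M\times M$
\cite{Var}.
\item[(K2)] On compact sets disjoint from $\mathrm{Cut}$, the function $(2\pi
t)^{m/2}e^{\rho^2/2t}k_t$ converges in $C^1$, as $t\to0$, to a smooth positive
function \cite[Theorem 1.1]{Lud}.
\item[(K3)] $|\nabla\log k_t|\le C/t$ on $M\times M$ for $t\le1$. This is due to
Sheu; see \cite{Hsu}.
\end{itemize}

\begin{lem}\label{onto}
Let $X$ be a compact connected Riemannian manifold without boundary and let $u\in
C^2(X)$. Let $Y(y)$ be the set of minimizers of $u+\frac12\rho^2(\cdot,y)$.
\begin{enumerate}
\item If $x\in Y(y)$, then $(x,y)\notin\mathrm{Cut}$, the vector $\nabla u(x)$ is
minimizing, and $y=\exp_x\nabla u(x)$.
\item If every $Y(y)$ is a single point, then $x\in Y(\exp_x\nabla u(x))$ for
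every $x\in X$.
\end{enumerate}
\end{lem}
\textbf{Proof:} The first statement follows from (D1) and the first-order
condition. In the second, the map $y\mapsto Y(y)$ is continuous by compactness and
injective by the first statement. Its image is open by invariance of domain, and
it is closed. So it is all of $X$. \Cox

Define $F_\tau:\Omega\to\Omega$ by $F_\tau(\s)_i=\exp_{\s_i}(\tau\nabla_iH(\s))$.
We call $\tau$ \emph{regular} if
\begin{equation}\label{reg}
E^\tau_\L(\tilde\s;F_\tau(\s))\ge E^\tau_\L(\s;F_\tau(\s))
\end{equation}
for all finite $\L$ and all $\s,\tilde\s$ which agree off $\L$.

\begin{prop}\label{shock}
\begin{enumerate}
\item $\tau_*$ is the supremum of the regular times. It is positive, and it is
finite unless $\nabla_0H\equiv0$.
\item For $\tau_1<\tau_*$ there are $c>0$ and a compact set $\mathcal K$ disjoint
from $\mathrm{Cut}$ with the following property. If $\tau\le\tau_1$ and $\s$
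minimizes $E^\tau_\L(\cdot;\eta)$ given $\s_{\L^c}$, then
$(\s_i,\eta_i)\in\mathcal K$ for $i\in\L$, and for all $\tilde\s$ equal to $\s$ off
$\L$,
\begin{equation}\label{quad}
E^\tau_\L(\tilde\s;\eta)-E^\tau_\L(\s;\eta)\ge c\sum_{i\in\L}\rho^2(\tilde\s_i,\s_i).
\end{equation}
\end{enumerate}
\end{prop}
\textbf{Proof:} We begin with a variant of Mather's shortening lemma
\cite[Chapter 8]{Vil}. Let $v\in T_pM$ be minimizing, let $0\le\lambda<1$, and put
$y=\exp_p\lambda v$ and $z=\exp_pv$. We claim that for all $p'\in M$
\begin{equation}\label{short}
\rho^2(p',y)-\rho^2(p,y)\ge\lambda\big[\rho^2(p',z)-\rho^2(p,z)\big]
+c_M(1-\lambda)\rho^2(p,p'),
\end{equation}
with $c_M>0$ depending only on $M$. Let $\bar v\in T_yM$ be the velocity of the
geodesic at $y$, and let $w\in T_yM$ be minimizing with $\exp_yw=p'$. For
$y'=\exp_y\xi$, the triangle inequality and (D2) give
\begin{align*}
\lambda\rho^2(p',z)&\le\rho^2(p',y')+\frac\lambda{1-\lambda}\rho^2(y',z)\\
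&\le|w|^2+\lambda(1-\lambda)|v|^2-2\langle w+\lambda\bar v,\xi\rangle
+\frac{K_M}{1-\lambda}|\xi|^2 .
\end{align*}
Optimizing in $\xi$ gives (\ref{short}) with last term
$(1-\lambda)|w+\lambda\bar v|^2/K_M$. Now $p=\exp_y(-\lambda\bar v)$, and $\exp_y$
is uniformly Lipschitz on the ball of radius $\mathrm{diam}\,M$. This proves
(\ref{short}).

Suppose $\tau'$ is regular and $\tau\le\tau_1<\tau'$. Put $\lambda=\tau/\tau'$, and
let $\s$ be a minimizer as in statement 2. By Lemma \ref{onto}, $\eta=F_\tau(\s)$
on $\L$. By regularity and the same lemma, the vectors $v_i=\tau'\nabla_iH(\s)$ are
minimizing. So $\eta_i$ lies at a fraction $\lambda\le\tau_1/\tau'$ of a minimizing
geodesic from $\s_i$. Such pairs form a compact set disjoint from $\mathrm{Cut}$.
Summing (\ref{short}) over $i$ shows that the left side of (\ref{quad}) is at
least
\[
\lambda\Big[E^{\tau'}_\L(\tilde\s;F_{\tau'}(\s))-E^{\tau'}_\L(\s;F_{\tau'}(\s))\Big]
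+\frac{c_M(1-\lambda)}2\sum_{i\in\L}\rho^2(\tilde\s_i,\s_i).
\]
The bracket is non-negative, so (\ref{quad}) holds. In particular minimizers are
unique, and $\tau_*\ge\tau'$. Conversely, uniqueness of all minimizers at time
$\tau$ makes $\tau$ regular, by Lemma \ref{onto} with $X=M^\L$. Hence $\tau_*$ is the
supremum of the regular times, and statement 2 follows.

A regular $\tau$ satisfies $\tau|\nabla_0H|\le\mathrm{diam}\,M$, which gives
finiteness. For positivity, let $u,v\in T_pM$ with $u$ minimizing and $|v|$ small.
Then
\[
\tfrac12\rho^2(\exp_pu,\exp_pv)-\tfrac12|v|^2\ge-\langle u,v\rangle+\tfrac14|u|^2 .
\]
For $|u|$ below a small constant $r_0$ this holds because the Hessian of
$\frac12\rho^2(\cdot,\exp_pv)$ is at least $\frac12$ near $p$. For $|u|\ge r_0\ge8|v|$
it follows from the triangle inequality. Write $\tilde\s_i=\exp_{\s_i}u_i$ with
$u_i$ minimizing. Taylor's formula gives
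$H_\L(\tilde\s)-H_\L(\s)\ge\sum_i(\langle\nabla_iH,u_i\rangle-C|u_i|^2)$, with $C$
independent of $\L$. Taking $v=\tau\nabla_iH$ at each site proves (\ref{reg}) for
small $\tau$. \Cox

The first layer conditioned on $\eta$ has the specification
\[
\g^\eta_\L(d\s_\L|\omega)\ \propto\ e^{-\beta H_\L(\s_\L\omega_{\L^c})}
\prod_{i\in\L}k_t(\s_i,\eta_i)\,\alpha(d\s_i).
\]
We let it act on functions, and write $\delta_i(g)$ for the Lipschitz constant of
$g$ in the variable $\s_i$. The point of the next lemma is that $K$ does not depend
on $L$.

\begin{lem}\label{laplace}
Let $\tau_1<\tau_*$. There is a constant $K$, and for each $L$ a time $t_0(L)>0$,
such that the following holds for $t\le t_0(L)$ and $\beta t\le\tau_1$. For all
$\eta$, all $\L$ contained in a cube of $L^d$ sites, all local Lipschitz functions
$g$ and all $j\notin\L$,
\begin{equation}\label{block}
\delta_j(\g^\eta_\L g)\le\delta_j(g)+K\,1_{\mathrm{dist}(j,\L)\le r}\,
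\max_{i\in\L}\delta_i(g).
\end{equation}
\end{lem}
\textbf{Proof:} The first term accounts for the explicit dependence of $g$ on
$\omega_j$. So we may take $g$ to depend on $\s_\L$ only, with all
$\delta_i(g)\le1$. Put $\tau=\beta t$. The derivative of $\g^\eta_\L g$ with respect
to $\omega_j$ in a unit direction equals $-(\tau/t)\,\mathrm{Cov}(g,h)$, where $h$ is
the corresponding derivative of $H_\L$. The function $h$ depends only on spins
within distance $r$ of $j$, and it is bounded in $C^2$ uniformly in $\L$.

Let $\s^*$ be the minimizer of $E^\tau_\L(\cdot\,\omega_{\L^c};\eta)$, let $A$ be the
Hessian there, and let $b$ be the gradient of $h$ in $\s_\L$ at $\s^*$. By
Proposition \ref{shock} the spectrum of $A$ lies in an interval $[2c,C]$ which is
independent of $\L,\omega,\eta,\tau$. The matrix $A$ has range $r$. In the series
$A^{-1}=C^{-1}\sum_n(1-A/C)^n$, the $n$th term has range $nr$ and exponentially
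small norm. Therefore
\begin{equation}\label{green}
\sum_{i\in\L}|(A^{-1}b)_i|\le K_0,
\end{equation}
with $K_0$ independent of $L$.

Now fix $L$ and let $t\to0$. All error terms below are uniform in
$\L,\omega,\eta,\tau$ and $g$. Write $\s_i=\exp_{\s_i^*}(\sqrt t\,\xi_i)$ with $\sqrt
t\,\xi_i$ minimizing. Let $p_t$ be the density of $\xi$, and $p_A$ the centred
Gaussian density with covariance $A^{-1}$. Then
\begin{equation}\label{clt}
\int(1+|\xi|^2)\,|p_t-p_A|\,d\xi\to0 .
\end{equation}
Indeed, a neighbourhood of $\s^*$ of fixed size stays away from the cut locus of
$\eta$. On it, by (K2) and Taylor's formula, $p_t(\xi)/p_t(0)-e^{-\langle\xi,A\xi\rangle/2}$
tends to zero for bounded $\xi$, and $p_t(\xi)/p_t(0)\le C_Le^{-c|\xi|^2}$ by
(\ref{quad}). The complement of this neighbourhood has mass exponentially small in
$1/t$, by (K1) and (\ref{quad}), while $|\xi|\le C_Lt^{-1/2}$ on it.

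For all $\xi$ put $g_t(\xi)=t^{-1/2}[g(\exp_{\s^*}\sqrt t\,\xi)-g(\s^*)]$, and
define $h_t$ in the same way. Both are $O(|\xi|)$, and $h_t=\langle
b,\xi\rangle+O(\sqrt t\,|\xi|^2)$. By (\ref{clt}) and Gaussian integration by parts,
\[
t^{-1}\mathrm{Cov}(g,h)=\int g_t\,\langle b,\xi\rangle\,p_A\,d\xi+o(1)
=\int\langle\nabla g_t,A^{-1}b\rangle\,p_A\,d\xi+o(1).
\]
Bounded curvature gives $|\nabla_{\xi_i}g_t|\le e^{C\sqrt t|\xi_i|}$. By
(\ref{green}), the last expression is at most $K_0+1$ in absolute value for small
$t$. We take $K=\tau_1(K_0+1)$. \Cox

\noindent\textbf{Proof of Theorem \ref{gibbs}:} We use the block averaging of
Dobrushin and Shlosman \cite{DS}. Fix $L\ge r$ so large that
$Ke^2((L+2r)^d-L^d)\le L^d/2$, and let $t\le t_0(L)$. Let $V=[-R,R]^d$, and let
$B_1,\dots,B_n$ be the translates of $\{1,\dots,L\}^d$ which meet $V$. Put
\[
P=\frac1n\sum_{l=1}^n\g^\eta_{B_l\cap V},\qquad
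\|g\|_V=\max_{i\in V}e^{|i|/L}\delta_i(g).
\]
A site $i\in V$ lies in $L^d$ of these cubes, and for them
$\delta_i(\g^\eta_{B_l\cap V}g)=0$. It is within distance $r$ of at most
$(L+2r)^d-L^d$ others, whose sites are all within distance $2L$ of $i$. So
(\ref{block}) gives
\[
\|Pg\|_V\le\Big(1-\frac{L^d}{2n}\Big)\|g\|_V .
\]
In the same way, for $j\notin V$,
\[
\delta_j(Pg)\le\delta_j(g)+\frac{Ke^2(3L)^d}n\,e^{-|j|/L}\|g\|_V .
\]
Since $\g^\eta_VP=\g^\eta_V$, the first bound shows that $P^kg\to\g^\eta_Vg$. If $g$
depends only on $\s_V$, summing the second bound over the iterations gives
$\delta_j(\g^\eta_Vg)\le Ce^{-|j|/L}\|g\|_V$. Hence the oscillation satisfies
\begin{equation}\label{osc}
\mathrm{osc}(\g^\eta_Vg)\le C\,e^{-R/2L}\,\|g\|_V,
\end{equation}
uniformly in $\eta$.

The marginal of $\mu_t$ on $\L$ has the smooth positive density
\begin{equation}\label{dens}
f_\L(\eta)=\int\mu(d\s)\prod_{i\in\L}k_t(\s_i,\eta_i).
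\end{equation}
Let $\Gamma\subset V\subset\L$. The ratio $f_{\L\setminus\Gamma}/f_\L$ is the mean
of $g(\s)=\prod_{i\in\Gamma}k_t(\s_i,\eta_i)^{-1}$ under the probability measure
$f_\L(\eta)^{-1}\prod_{i\in\L}k_t(\s_i,\eta_i)\,\mu(d\s)$. This measure is invariant
under $\g^\eta_V$. So the ratio lies between the infimum and the supremum of
$\g^\eta_Vg$, and these depend only on $\eta_V$. The conditional densities
$f_\L/f_{\L\setminus\Gamma}$ lie between $(\min k_t)^{|\Gamma|}$ and $(\max
k_t)^{|\Gamma|}$. By (\ref{osc}) they converge uniformly as $\L\uparrow\Z^d$. The
limit is positive, continuous and independent of $\mu$, and it varies by at most
$C_{t,\Gamma}\,e^{-R/2L}$ when $\eta$ is changed outside $V$. By martingale
convergence it is a conditional density of $\eta_\Gamma$ given $\eta_{\Gamma^c}$.
Both statements follow, with $\kappa=1/(2L)$. \Cox

\section{A criterion for non-Gibbsianness and the proof of Theorem \ref{norec}}

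In this section $H$ has the form (\ref{H}). Let $Q=\{0,\dots,N\}^d$ with $N\ge1$.
Give a site or bond of $Q$ the weight $w=2^{-k}$ if it is contained in exactly $k$
of the $2d$ faces of $Q$. Then
\begin{equation}\label{weights}
\sum_{j\in Q:\,j\sim i}w_{ij}=2d\,w_i .
\end{equation}
For $\s,\eta\in M^Q$ define the block energy
\[
\EE_\tau(\s;\eta)=\tau\sum_{\langle ij\rangle\subset Q}w_{ij}\f(\s_i,\s_j)
+\tau\sum_{C\subset Q}U(\s_C)+\frac12\sum_{i\in Q}w_i\rho^2(\s_i,\eta_i),
\]
and let $Y_\tau(\eta)$ be its set of minimizers in $\s$. Lemma \ref{onto} applies to
$X=M^Q$ with the product metric weighted by the $w_i$.

\begin{defn}
There is a {\bf split shock} at time $\tau$ if, for some $N$ and $\eta\in M^Q$, the
set $Y_\tau(\eta)$ is finite, has at least two elements, and any two of its
elements have different restrictions to each face of $Q$.
\end{defn}

\begin{prop}\label{crit}
Suppose there is a split shock at time $\tau_0$. Then there are $\eps_0,t_0>0$ such
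that $\mu_t$ is not quasilocal whenever $t\le t_0$, $|\beta t-\tau_0|\le\eps_0$ and
$\mu$ is periodic.
\end{prop}

We prepare the proof with two lemmas. Let $\pi:\Z^d\to Q$ be the folding map, which
replaces each coordinate by its distance to $2N\Z$. The torus
$T_L=(\Z/2NL\Z)^d$, $L\ge2$, is covered by $n_L=(2L)^d$ blocks $B=Q+Nk$, and $\pi$
maps each of them bijectively onto $Q$. Let $\s^B\in M^Q$ be the restriction of $\s$
to $B$, transported by $\pi$. If $H_L$ is the Hamiltonian on $T_L$, then reflection
invariance gives
\begin{equation}\label{sumblocks}
\tau H_L(\s)+\frac12\sum_{i\in T_L}\rho^2(\s_i,\eta_{\pi i})=\sum_B\EE_\tau(\s^B;\eta).
\end{equation}
Given a smooth path $\eta(s)$, $s\in\R$, in $M^Q$, define
\begin{align*}
P_{L,s}(d\s)&=\frac1{Z_L(s)}\,e^{-\beta H_L(\s)}\prod_{i\in T_L}
k_t(\s_i,\eta_{\pi i}(s))\,\alpha(d\s_i),\\
S_L(s)&=\frac1{n_L}\sum_{i\in T_L}\partial_s\log k_t(\s_i,\eta_{\pi i}(s)).
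\end{align*}

\begin{lem}\label{lln}
Fix $\beta$ and $t$. Suppose $\mu$ is periodic and $\mu_t$ is quasilocal. Then there
is a continuous function $G$ such that, for all $s$ and $s'$,
\begin{equation}\label{pressure}
\lim_{L\to\infty}\frac1{n_L}\log\frac{Z_L(s')}{Z_L(s)}=\int_s^{s'}G(x)\,dx,
\end{equation}
and $S_L(s)\to G(s)$ in $P_{L,s}$-probability.
\end{lem}
\textbf{Proof:} Let $f_\L$ be as in (\ref{dens}), let $i\in\L$ and $g\in C(M)$. By
quasilocality and the tower property, the conditional expectations
$\int g(\eta_i)(f_\L/f_{\L\setminus i})\,\alpha(d\eta_i)$ are Cauchy in
$L^\infty(\mu_t)$ as $\L\uparrow\Z^d$. They are continuous and $\mu_t$ has full
support, so they converge uniformly on $\Omega$.

As a function of $\eta_i$, the density $f_\L/f_{\L\setminus i}$ is a mixture of the
functions $k_t(p,\cdot)$. These mixtures are bounded below and form a compact
subset of $C^1(M)$. On this set the weak and the $C^1$ uniform structures therefore
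agree. It follows that $\nabla_i\log f_\L=\nabla_i\log(f_\L/f_{\L\setminus i})$ is
bounded and converges uniformly on $\Omega$ to a continuous limit $g_i$. Since $\mu$
is periodic, the convergence is uniform in $i$ as
$\mathrm{dist}(i,\L^c)\to\infty$, and $g_i(\eta(s)\circ\pi)$ is periodic in $i$.

Let $\L_L=\{0,\dots,2NL-1\}^d$. We conclude that
$n_L^{-1}\partial_s\log f_{\L_L}(\eta(s)\circ\pi)$ converges, locally uniformly in
$s$, to a continuous function $G$. By the DLR equations, the density of $\mu$ on
$\L_L$ differs from that of the Gibbs distribution on the torus by a factor
$e^{O(L^{d-1})}$. This proves (\ref{pressure}).

Finally,
$Z_L(s+h)/Z_L(s)=\int\exp\big(n_L(hS_L(s)+O(h^2))\big)\,dP_{L,s}$, with an error
uniform in $L$ and $\s$. By (\ref{pressure}) and the exponential Chebyshev
inequality with small $h$ of either sign, $P_{L,s}(|S_L(s)-G(s)|>\delta)\to0$ for
every $\delta>0$. \Cox

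Let $Y\subset M^Q$ be a finite set whose elements differ pairwise on each face. Take
$\eps>0$ so small that the $\eps$-balls around them, in the maximum metric, have
pairwise disjoint restrictions to each face. A block $B$ has \emph{type} $a\in Y$ if
$\s^B$ lies in the ball around $a$. It is \emph{bad} if it has no type. Two blocks
which share a face cannot have different types.

\begin{lem}\label{chess}
Suppose $P_{L,s}(\text{all blocks are bad})\le z^{n_L}$. Then, with probability at
least $\frac12$, all but a fraction $C_dz$ of the blocks have one and the same type.
The constant $C_d$ depends only on $d$.
\end{lem}
\textbf{Proof:} The measure $P_{L,s}$ is invariant under the reflections in the
planes of sites which bound the blocks. Given the spins on such a plane and on its
antipodal plane, the two halves of the torus are independent mirror images in law.
So $P_{L,s}$ is reflection positive. The chessboard estimate (\cite{FILS}, see
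\cite[Section 5]{Bis}) states that any $k$ given blocks are then all bad with
probability at most $P_{L,s}(\text{all blocks are bad})^{k/n_L}\le z^k$.

Index the blocks by the box $\{1,\dots,2L\}^d$. Suppose two given blocks are not
joined in this box by a face-connected path of blocks which have a type. Then one
of them is bad, or they are separated by a $*$-connected set of bad blocks
\cite{Tim}. Since $d\ge2$, a separating $*$-connected set of $k$ blocks lies within
distance $k$ of one of the two. There are at most $C^k$ such sets, so the event has
probability at most $C_dz/2$. The expected fraction of blocks not joined to a fixed
block obeys the same bound, and Markov's inequality finishes the proof. \Cox

\noindent\textbf{Proof of Proposition \ref{crit}:} Let $Y=Y_{\tau_0}(\eta)$ be the
split shock. By Lemma \ref{onto} the vectors $\exp_\eta^{-1}a$, $a\in Y$, are well
defined, and they are distinct. Choose $\zeta\in T_\eta M^Q$ such that, with
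$\eta(s)=\exp_\eta s\zeta$, the numbers
\begin{equation}\label{va}
v_a=-\partial_s\EE_\tau(a;\eta(s))\big|_{s=0}=\langle\exp_\eta^{-1}a,\zeta\rangle,
\qquad a\in Y,
\end{equation}
are distinct. They do not depend on $\tau$. Choose $\delta>0$ such that they are
more than $3\delta$ apart. Take the radius $\eps$ so small that, for $\s$ in the
closed ball around $a$ and $|s|\le\eps$, the pair $(\s,\eta(s))$ is off the cut locus
and
\begin{equation}\label{slope}
\big|\partial_s\EE_\tau(\s;\eta(s))+v_a\big|\le\delta/3 .
\end{equation}
Write $m_\tau(s)=\min\EE_\tau(\cdot;\eta(s))$. By compactness we can choose
$\kappa>0$ and $s_0\in(0,\eps]$, and then $\eps_0>0$, such that for $|s|\le s_0$ and
$|\tau-\tau_0|\le\eps_0$,
\begin{align}
\EE_\tau(\s;\eta(s))&\ge m_\tau(s)+2\kappa&&\text{for $\s$ outside the balls},\label{gap}\\
\EE_\tau(a;\eta(0))&\le m_\tau(0)+\delta s_0&&\text{for }a\in Y.\label{near}
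\end{align}

Let $\tau=\beta t$ be in this range. As $t\to0$, uniformly in $L$, $s$ and $\tau$,
\begin{equation}\label{lap}
\frac t{n_L}\log Z_L(s)=-m_\tau(s)+o(1).
\end{equation}
The upper bound follows from (K1) and (\ref{sumblocks}). For the lower bound we
restrict the integral to configurations which are uniformly close to
$\s\circ\pi$, with $\s\in Y_\tau(\eta(s))$. By (\ref{gap}) and (\ref{lap}), Lemma
\ref{chess} applies with $z=e^{-\kappa/t}$ when $t$ is small.

Now $tS_L(s)$ is the average over the blocks of
$t\sum_{i\in Q}w_i\,\partial_s\log k_t(\s^B_i,\eta_i(s))$. This quantity is bounded,
by (K3). On a block of type $a$ it is within $\delta/2$ of $v_a$ for small $t$, by
(K2) and (\ref{slope}). Hence for small $t$, all $L$ and all $|s|\le s_0$, the
variable $tS_L(s)$ is within $\delta$ of the set $\{v_a\}$ with probability at least
$\frac12$.

Suppose $\mu_t$ is quasilocal. By Lemma \ref{lln}, $tG(s)$ is within $\delta$ of
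$\{v_a\}$ for all $|s|\le s_0$. Since $G$ is continuous, $tG$ stays within $\delta$ of
a single one of these numbers, say $v$. On the other hand, combine (\ref{pressure})
and (\ref{lap}) with (\ref{slope}) and (\ref{near}). For $s=\pm s_0$, every $a\in Y$
and small $t$ we get
\[
sv+\delta s_0\ \ge\ t\int_0^sG(x)\,dx\ =\ m_\tau(0)-m_\tau(s)+o(1)\ \ge\ sv_a-2\delta s_0 .
\]
Thus $|v_a-v|\le3\delta$ for all $a\in Y$. This contradicts the choice of $\delta$,
because $Y$ has at least two elements. \Cox

\noindent\textbf{Proof of Theorem \ref{norec}:} We claim that for each $t>0$ one can
choose $y\in M$ and $\zeta\in T_yM$ such that
$u_t(x)=\langle\nabla_y\log k_t(x,y),\zeta\rangle$ has three properties:
\begin{itemize}
\item $u_t(p)-u_t(p')=1$;
\item $|u_t|\le C$ on $M$;
\item $u_t$ varies by at most $\frac18$ on the $\eps$-balls around $p$ and $p'$.
\end{itemize}
Here $C$ and $\eps$ must not depend on $t$.

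For small $t$, fix $y$ off the cut loci of $p$ and $p'$. Then $t\nabla_y\log
k_t(x,y)$ is bounded by (K3), and by (K2) it converges to $\exp_y^{-1}x$ uniformly
for $x$ near $p$ and $p'$. The limits at $p$ and $p'$ differ, so the claim follows
by normalizing $\zeta$.

For large $t$, let $\lambda$ be the smallest positive eigenvalue of
$-\frac12\Delta$, with orthonormal eigenfunctions $\psi_l$. Then $e^{\lambda
t}\nabla_y\log k_t(x,y)$ converges uniformly to
$\alpha(M)\sum_l\psi_l(x)\nabla\psi_l(y)$. By assumption
$\sum_l(\psi_l(p)-\psi_l(p'))\psi_l$ is a non-zero eigenfunction. We take $y$ where
its gradient does not vanish.

For any fixed $t$, the probability densities $k_t(p,\cdot)$ and $k_t(p',\cdot)$ are
different, so their ratio is not constant. This gives a suitable $y$, and
compactness covers the remaining range of $t$. The claim is proved.

Take $N=1$ and $\eta_i(s)=\exp_y(s\chi_i\zeta)$, where $\chi_i=(-1)^{i_1+\dots+i_d}$.
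The function $\sum w_{ij}\f(\s_i,\s_j)$ on $M^Q$ has exactly two minimizers, the two
checkerboards of $p$ and $p'$. Use them as types, decreasing $\eps$ if necessary. On
bad blocks this function exceeds its minimum by some $3\kappa>0$. The oscillation
of $\log k_t$ is at most $C_0/t$ for all $t>0$, by (K3) and the exponential
convergence of $k_t$ as $t\to\infty$. For $t\ge\tau_2/\beta$ with
$\tau_2=C_0/\kappa$, it is at most $\kappa\beta$. Bounding $Z_L(0)$ from below by the
integral over a small neighbourhood of a checkerboard, we find that Lemma
\ref{chess} applies to $P_{L,0}$ with $z=Ce^{-\kappa\beta}$.

The variable $S_L(0)$ is the average of $\chi_iu_t(\s_i)$ over the torus. For large
$\beta$ it therefore satisfies $|S_L(0)|\ge\frac14$ with probability at least
$\frac12$. Its law is symmetric, because $P_{L,0}$ is translation invariant. So it
cannot converge in probability to a constant, and Lemma \ref{lln} shows that
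$\mu_t$ is not quasilocal. \Cox

\section{On the proof of Theorem \ref{generic}}

We show that a generic $\f$ has a split shock at every time $\tau>\tau_*$. The same
function $\f$ acts on all bonds, so it cannot be perturbed independently at sites
which carry the same spin value. Such coincidences have to be counted. Throughout,
$n=m|Q|$ is the dimension of $M^Q$.

We use parametric transversality in the following form. Let $W$ be a
finite-dimensional manifold. Let $\Psi(\f,\cdot)$ be a smooth section of a vector
bundle of rank $k$ over $W$, depending affinely and continuously on $\f\in\PP$.
Suppose that at each zero of $\Psi$ the derivative in $(\f,w)$ is onto. We then say
that the $k$ scalar equations $\Psi=0$ are \emph{independent}. The conclusion is
that, for residual $\f$, the zero set of $\Psi(\f,\cdot)$ is a manifold of dimension
$\dim W-k$, and is empty if $k>\dim W$. Indeed, transversality on a compact part of
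$W$ is an open condition on $\f$. It is dense by Sard's theorem, applied to a
finite-dimensional family of perturbations.

We shall often perturb $\f(p,p')$ by $V(p)+V(p')$. By (\ref{weights}) this adds
$2d\tau\sum_iw_iV(\s_i)$ to $\EE_\tau$. The values and gradients of $V$ at finitely
many distinct points can be prescribed freely.

The \emph{pattern} of a tuple $(\s^1,\dots,\s^k)$ in $M^Q$ records which of the
spins $\s^l_i$ are equal. A tuple with a given pattern is described by its $\ell$
distinct values. For each pattern, let $W$ be the manifold of all $\tau>0$,
$\eta\in M^Q$ and tuples with this pattern, such that no pair $(\s_i^l,\eta_i)$ lies
in $\mathrm{Cut}$. Then
\begin{equation}\label{dimW}
\dim W=1+n+m\ell .
\end{equation}
By Lemma \ref{onto}, every tuple of minimizers in $Y_\tau(\eta)$ gives a point of
some $W$. This point solves the criticality equations
$\nabla_i\EE_\tau(\s^l;\eta)=0$ and the energy equations
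$\EE_\tau(\s^l;\eta)=\EE_\tau(\s^1;\eta)$. There are countably many choices of $N$,
$k$ and pattern, so we may treat them one at a time.

\begin{lem}\label{finite}
For residual $\f$, the set $Y_\tau(\eta)$ is finite for all $N$, $\tau>0$ and $\eta$.
\end{lem}
\textbf{Proof:} An infinite set $Y_\tau(\eta)$ contains $\s^1,\dots,\s^{n+3}$ such
that each $\s^l$ takes a value which none of the earlier ones takes. Fix such a
pattern. For each of the $\ell$ values keep one criticality equation, at a spin
which carries this value. Keep also the $n+2$ energy equations.

Varying $\nabla V$ at the $\ell$ values moves the criticality equations
independently. Adding a constant to $V$ near the new value of $\s^l$ changes the
energy of $\s^l$. It changes no earlier energy and no criticality equation. So we
have $m\ell+n+2$ independent equations. By (\ref{dimW}) they have no solution for
residual $\f$. \Cox

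\begin{lem}\label{faces}
For residual $\f$ and every $N$, consider the set of $(\tau,\eta)$ with $\tau>0$ for
which two distinct elements of $Y_\tau(\eta)$ agree on a face of $Q$. This set is
covered by countably many smooth images of manifolds of dimension at most $n-2$.
\end{lem}
\textbf{Proof:} Fix a pattern of a pair $(a,b)$ for which $D=\{i:a_i\ne b_i\}$ is
non-empty and misses a face. By (\ref{dimW}) it suffices to find $m\ell+3$
independent scalar equations which hold when $a$ and $b$ are minimizers. We use
three kinds.

\emph{Forest equations.} Form the bipartite graph whose vertices are the sites of
$Q$ and the $\ell$ values, with $i$ joined to $a_i$ and to $b_i$. Every component
contains a site, so the number of components is $|Q|-c$ for some $c\ge0$. A
spanning forest has $\ell+c$ edges. To an edge $(i,p)$ of the forest attach the
criticality equation at $i$, for $a$ if $p=a_i$ and for $b$ otherwise. Under
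variations of $\eta$ and $V$, this equation changes only through
\[
2d\tau w_i\nabla V(p)-w_i\exp_p^{-1}\eta_i .
\]
Its derivative with respect to either $\nabla V(p)$ or $\eta_i$ is invertible.
Rooting each tree and solving outwards shows that these $m(\ell+c)$ equations can
be moved independently by varying $\eta$ and $V$.

\emph{Boundary equations.} For a site $i\notin D$ adjacent to $D$, take the equation
$\nabla_i\EE_\tau(a;\eta)=\nabla_i\EE_\tau(b;\eta)$. Since $a_i=b_i$, it is not
affected by $\eta$ or $V$. It depends on $\f$ through
\begin{equation}\label{bdry}
\sum_{j\in D:\,j\sim i}w_{ij}\big[\nabla_1\f(a_i,a_j)-\nabla_1\f(a_i,b_j)\big],
\end{equation}
where $\nabla_1$ is the gradient in the first argument. Let $j_0\in D$ be closest to
the face which $D$ misses, and let $i_0$ be its neighbour in the direction of this
face. Then $i_0\notin D$, and $j_0$ is its only neighbour in $D$. The unordered pairs
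$\{a_{i_0},a_{j_0}\}$ and $\{a_{i_0},b_{j_0}\}$ are different. A symmetric perturbation
of $\f$ supported near the second pair therefore moves the equation at $i_0$
arbitrarily. This always gives $m$ equations.

If $c=0$ we get $2m$ equations. The graph $Q\setminus\{i_0\}$ is connected, since
$d\ge2$, and it contains a site of the missed face. So a second site $i_1\notin D$
has a neighbour $j_1\in D$. When $c=0$, different sites share no values. Each of the
pairs $\{a_{i_0},b_{j_0}\}$ and $\{a_{i_1},b_{j_1}\}$ then occurs only once in the two
sums (\ref{bdry}). Hence the two equations can be moved independently.

\emph{The energy equation.} Suppose $c\le1$. We claim that the two measures
$\sum w_{ij}\delta_{\{a_i,a_j\}}$ and $\sum w_{ij}\delta_{\{b_i,b_j\}}$ on unordered
pairs are different. If they were equal, (\ref{weights}) would give
$\sum_{i\in D}w_i\delta_{a_i}=\sum_{i\in D}w_i\delta_{b_i}$. Each site of $D$ would
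then share a component with another site of $D$. As $c\le1$, this forces
$D=\{j_0,j'\}$ with $a_{j_0}=b_{j'}$ and $a_{j'}=b_{j_0}$, and every other site is alone
in its component. In $b$, the value $a_{i_0}$ then occurs only at $i_0$, and the value
$a_{j_0}$ only at $j'$. These two sites are not adjacent. So the pair
$\{a_{i_0},a_{j_0}\}$ occurs on a bond in $a$ but not in $b$, and the claim follows.
Consequently a perturbation of $\f$ which is locally constant near all the pairs
involved moves the energy equation. It affects no other equation.

The three kinds together are independent. We first adjust the boundary equations
by varying $\f$. We then adjust the forest equations by varying $\eta$ and $V$.
Finally we adjust the energy equation by a locally constant perturbation. No step
disturbs the earlier ones. The number of equations beyond $m\ell$ is $2m+1$ if
$c\le1$, and $mc+m$ if $c\ge2$. In both cases it is at least $3$. \Cox

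\noindent\textbf{Proof of Theorem \ref{generic}:} Let $\f$ satisfy Lemmas
\ref{finite} and \ref{faces}. Impose also the open and dense condition
$\nabla_0H\not\equiv0$, so that $\tau_*<\infty$. Fix $\tau>\tau_*$.

By Proposition \ref{shock}, (\ref{reg}) fails for some $\L,\s,\tilde\s$. Translate
$\L$ and choose $N$ so that $\L$ lies in $Q$ and meets no face. If every
$Y_\tau(\eta)$ were a single point, then by Lemma \ref{onto} the restriction $\s_Q$
would minimize $\EE_\tau(\cdot;\eta)$ for an $\eta$ equal to $F_\tau(\s)$ on $\L$. All
terms which involve $\L$ have weight one, so (\ref{reg}) would hold. Hence there is
$\eta^0$ such that the finite set $Y=Y_\tau(\eta^0)$ has at least two elements.

Surround the points of $Y$ by small disjoint closed balls. For $\eta$ in a
neighbourhood of $\eta^0$, all minimizers lie in these balls. Choose $\zeta$ as in
(\ref{va}), and use normal coordinates centred at $\eta^0$. The minimum of
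$\EE_\tau(\cdot;s\zeta)$ over the ball around $a$ equals
$\min\EE_\tau(\cdot;\eta^0)-sv_a+o(s)$. So for small $s_0>0$, the minimizers at
$s_0\zeta$ lie in the ball with the largest $v_a$, and those at $-s_0\zeta$ lie in the
ball with the smallest $v_a$. By continuity the same is true at $\xi\pm s_0\zeta$ for
all small $\xi\perp\zeta$. If the minimizer were unique along the segment between
these two points, it would vary continuously and could not pass from one ball to
another. Each such segment therefore contains a point with several minimizers.

Thus the set of nearby $\eta$ with several minimizers projects along $\zeta$ onto a
set with non-empty interior in $\zeta^\perp\cong\R^{n-1}$. The exceptional $\eta$ of
Lemma \ref{faces}, at this $\tau$, project onto a null set. So some $\eta$ has several
minimizers, no two of which agree on a face. By Lemma \ref{finite} it is a split
shock. This holds for every $\tau>\tau_*$. Proposition \ref{crit} and the compactness
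of $I$ complete the proof. \Cox

\section{Proof of the result on time-evolved rotator models}

On the sphere we have $\frac12\rho^2(p,y)=\psi(p\cdot y)$ with
$\psi=\frac12\arccos^2$. Since $\psi'(\cos\theta)=-\theta/\sin\theta$, the function
$\psi$ is strictly convex on $[-1,1]$. Both halves of the proof rest on this. We
write $e_1,\dots,e_q$ for the standard basis of $\R^q$, and
$\chi_i=(-1)^{i_1+\dots+i_d}$ as before.

\medskip
\noindent\textbf{Proof of Theorem \ref{rotator}:}

\emph{1. The time $\tau=1/(4d)$ is regular.} Fix $\s$ and put $\eta=F_\tau(\s)$. Split
$B_i=\sum_{j\sim i}\s_j$ as $b_i\s_i+B_i^\perp$ with $B_i^\perp\perp\s_i$, and put
$\theta_i=\tau|B_i^\perp|$. Since $\nabla_iH=-B_i^\perp$,
\[
\tau B_i+\frac{\theta_i}{\sin\theta_i}\,\eta_i=\lambda_i\s_i,\qquad
\lambda_i=\tau b_i+\theta_i\cot\theta_i ,
\]
with the obvious limits at $\theta_i=0$. From $\tau|B_i|\le\frac12$ we get
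$\theta_i\le\frac12$ and $\tau
b_i\ge-(\frac14-\theta_i^2)^{1/2}\ge-\frac12+\theta_i^2$. Also
$\theta_i\cot\theta_i\ge\cos\theta_i\ge1-\theta_i^2$. Hence $\lambda_i\ge\frac12$.

Let $\xi=\tilde\s-\s$, so that $\s_i\cdot\xi_i=-\frac12|\xi_i|^2$. Expanding $H$ and
using the convexity of $\psi$, we obtain
\begin{align*}
E^\tau_\L(\tilde\s;\eta)-E^\tau_\L(\s;\eta)
&\ge-\sum_i\lambda_i\,\s_i\cdot\xi_i-\tau\sum_{\langle ij\rangle}\xi_i\cdot\xi_j\\
&\ge\frac12\sum_i(\lambda_i-2d\tau)|\xi_i|^2\ \ge\ 0 .
\end{align*}
So $\tau_*\ge1/(4d)$. It remains to construct a split shock at every
$\tau>1/(4d)$. Proposition \ref{crit} then gives the loss of Gibbsianness, and
comparison with Theorem \ref{gibbs} gives $\tau_*=1/(4d)$.

\emph{2. At most two minimizers.} Suppose that the vectors $\eta_i$, $i\in Q$, lie in
$e_1^\perp$ and span it. We claim that two distinct elements of $Y_\tau(\eta)$ are
mirror images in $e_1^\perp$ and differ at every site. The argument resembles the
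uniqueness proofs for harmonic maps into a hemisphere, see \cite{SS}.

Write $\s_i=(x_i,y_i)\in\R\times e_1^\perp$. For a minimizer with all $x_i\ge0$, either
$x\equiv0$ or $x>0$ everywhere. Indeed, if $x_i=0$, then $e_1$ is tangent at $\s_i$,
and criticality in this direction reads $\sum_{j\sim i}w_{ij}x_j=0$.

Given two minimizers $\s$ and $\s'$, put
\[
W_i=\Big(\frac{y_i-y_i'}2,\ \frac{x_i}{\sqrt2},\ \frac{x_i'}{\sqrt2}\Big),\qquad
\s_i''=\Big(|W_i|,\ \frac{y_i+y_i'}2\Big).
\]
Then $|\s_i''|=1$ and $\s_i''\cdot\eta_i=\frac12(\s_i+\s_i')\cdot\eta_i$. Moreover
\[
\s_i''\cdot\s_j''-\tfrac12(\s_i\cdot\s_j+\s_i'\cdot\s_j')=|W_i||W_j|-W_i\cdot W_j\ge0 .
\]
So $\s''$ is a minimizer too, and equality holds in every term. If $W\equiv0$ then
$\s=\s'$. Otherwise $W$ vanishes nowhere, and equality on the bonds gives
$W_i=|W_i|c$ for a fixed vector $c=(c_1,c_2,c_3)\in e_1^\perp\times\R\times\R$. Strict
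convexity of $\psi$ gives $(y_i-y_i')\cdot\eta_i=0$, that is $c_1\cdot\eta_i=0$, for all
$i$. Hence $c_1=0$ and $y=y'$. It follows that $|c_2|=|c_3|\ne0$. So either $\s'=\s$,
or $x'=-x$ and $x$ vanishes nowhere. This proves the claim. For such an $\eta$ we thus
have a split shock as soon as the minimizer is not unique.

\emph{3. The minimizer is not unique.} Start from $\eta^0_i=\chi_ie_q$, the
alternating conditioning used for $q=2$ in \cite{ER1}. Put
$\vartheta_i=\rho(\s_i,\eta_i^0)$. By (\ref{weights}),
\[
\EE_\tau(\s;\eta^0)=\sum_{\langle ij\rangle\subset Q}w_{ij}
\Big(-\tau\,\s_i\cdot\s_j+\frac{\vartheta_i^2+\vartheta_j^2}{4d}\Big).
\]
With $\theta=\vartheta_i+\vartheta_j$, each bracket is at least
$\tau\cos\theta+\theta^2/(8d)$, and equality requires $\vartheta_i=\vartheta_j$. For
$\tau>1/(4d)$ this function of $\theta\in[0,2\pi]$ has a unique minimum point
$\theta_*$, which lies in $(0,\pi)$. The configuration
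$\s_i=\sin(\theta_*/2)e_1+\chi_i\cos(\theta_*/2)e_q$ attains the minimum on all bonds.
Consequently every element of $Y_\tau(\eta^0)$ has $\vartheta_i=\theta_*/2$ at all
sites. By compactness, if $\eta$ is close to $\eta^0$, then no element of
$Y_\tau(\eta)$ has a spin equal to $\pm e_q$.

Take $N=2q$. Let $\iota$ be the reflection $i_1\mapsto N-i_1$ of $Q$, which preserves
$\chi$, and let $R=\mathrm{diag}(-1,\dots,-1,1)$. On the sites with $i_1<N/2$ choose
$\eta_i\in e_1^\perp$ close to $\eta_i^0$ and spanning $e_1^\perp$. Put $\eta_i=\eta_i^0$
for $i_1=N/2$, and extend by $\eta_{\iota i}=R\eta_i$. Then $\EE_\tau(\cdot;\eta)$ is
invariant under $\s\mapsto(R\s_{\iota i})_i$. A unique minimizer would be fixed by
this map, so its spins on the plane $i_1=N/2$ would equal $\pm e_q$. We have just
excluded this. Hence the minimizer is not unique, and by step 2 we have a split shock
at time $\tau$. \Cox

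\begin{thebibliography}{99}
\bibitem{BKS} S. Bergmann, C. K\"ulske, N. Schubert, Dynamical Gibbs-non-Gibbs
transitions for finite-alphabet models on trees, arXiv:2608.14802.
\bibitem{Bis} M. Biskup, Reflection positivity and phase transitions in lattice
spin models, Lecture Notes in Math. 1970, Springer (2009).
\bibitem{CMS} D. Cordero-Erausquin, R.J. McCann, M. Schmuckenschl\"ager, A
Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb, Invent. Math.
146 (2001).
\bibitem{DR} D. Dereudre, S. Roelly, Propagation of Gibbsianness for
infinite-dimensional gradient Brownian diffusions, J. Stat. Phys. 121 (2005).
\bibitem{DHY} J. Ding, F. Huang, P. Yang, Exponential decay for the two-dimensional
Heisenberg model, arXiv:2611.04908.
\bibitem{DS} R.L. Dobrushin, S.B. Shlosman, Constructive criterion for the
uniqueness of Gibbs field, in: Statistical Physics and Dynamical Systems,
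Birkh\"auser (1985).
\bibitem{EFHR} A.C.D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig,
Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs
measures, Comm. Math. Phys. 226 (2002).
\bibitem{EFHR2} A.C.D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig, A
large-deviation view on dynamical Gibbs-non-Gibbs transitions, Moscow Math. J. 10
(2010).
\bibitem{EFS} A.C.D. van Enter, R. Fern\'andez, A.D. Sokal, Regularity properties
and pathologies of position-space renormalization-group transformations, J. Stat.
Phys. 72 (1993).
\bibitem{EKOR} A.C.D. van Enter, C. K\"ulske, A.A. Opoku, W.M. Ruszel,
Gibbs-non-Gibbs properties for $n$-vector lattice and mean-field models, Braz. J.
Probab. Stat. 24 (2010), arXiv:0812.1751.
\bibitem{ER1} A.C.D. van Enter, W.M. Ruszel, Gibbsianness versus non-Gibbsianness of
time-evolved planar rotor models, Stoch. Proc. Appl. 119 (2009).
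\bibitem{ER2} A.C.D. van Enter, W.M. Ruszel, Loss and recovery of Gibbsianness for
XY models in external fields, J. Math. Phys. 49 (2008).
\bibitem{FHM} R. Fern\'andez, F. den Hollander, J. Mart\'inez, Variational
description of Gibbs-non-Gibbs dynamical transitions for spin-flip systems with a
Kac-type interaction, J. Stat. Phys. 156 (2014).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon, Phase transitions and
reflection positivity I, Comm. Math. Phys. 62 (1978).
\bibitem{Geo} H.-O. Georgii, Gibbs Measures and Phase Transitions, de Gruyter
(1988).
\bibitem{HRZ} F. den Hollander, F. Redig, W. van Zuijlen, Gibbs-non-Gibbs dynamical
transitions for mean-field interacting Brownian motions, Stoch. Proc. Appl. 125
(2015).
\bibitem{Hsu} E.P. Hsu, Estimates of derivatives of the heat kernel on a compact
Riemannian manifold, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{KS} R. Koteck\'y, S.B. Shlosman, First-order phase transitions in large
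entropy lattice models, Comm. Math. Phys. 83 (1982).
\bibitem{KRZ} R.C. Kraaij, F. Redig, W.B. van Zuijlen, A Hamilton-Jacobi point of
view on mean-field Gibbs-non-Gibbs transitions, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{KL} C. K\"ulske, A. Le Ny, Spin-flip dynamics of the Curie-Weiss model:
loss of Gibbsianness with possibly broken symmetry, Comm. Math. Phys. 271 (2007).
\bibitem{KO} C. K\"ulske, A.A. Opoku, The posterior metric and the goodness of
Gibbsianness for transforms of Gibbs measures, Electron. J. Probab. 13 (2008),
arXiv:0711.3764.
\bibitem{KR} C. K\"ulske, F. Redig, Loss without recovery of Gibbsianness during
diffusion of continuous spins, Probab. Theory Related Fields 135 (2006).
\bibitem{Lud} M. Ludewig, Strong short time asymptotics and convolution
approximation of the heat kernel, Ann. Global Anal. Geom. 55 (2019),
arXiv:1607.05152.
\bibitem{OAI} OpenAI, Exponential decay in two-dimensional classical $O(n)$ models,
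preprint (2026), github.com/openai/math.
\bibitem{SS} E. Sandier, I. Shafrir, On the uniqueness of minimizing harmonic maps
to a closed hemisphere, Calc. Var. Partial Differential Equations 2 (1994).
\bibitem{Tim} \'A. Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer.
Math. Soc. 141 (2013).
\bibitem{Var} S.R.S. Varadhan, On the behavior of the fundamental solution of the
heat equation with variable coefficients, Comm. Pure Appl. Math. 20 (1967).
\bibitem{Vil} C. Villani, Optimal Transport: Old and New, Springer (2009).
\end{thebibliography}

\end{document}
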